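# The minimax loss of adaptive beamforming is of order K/n at every sample size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A uniform linear array with $N$ sensors is trained on $n$ snapshots containing white noise and $K$ interferers. Cheng, Chen and Song determined the local asymptotic minimax SINR loss at a fixed regular scene, with $N$ and $K$ fixed and $K$ known. We prove that the global minimax loss is of order $\min\{1,K/n\}$ for all $n$ and all $K<N$, with absolute constants. No separation or power assumption is needed, and there is no logarithmic factor. The attaining rule does not know $K$, and its guarantee extends to every Toeplitz covariance. For $K=N-1$ we find the minimax loss exactly. When $K$ is known, the uniform bound and the sharp local constant can be attained together.

## 1. Problem and results

Let $N\ge2$, let $\mathbb T$ be the unit circle, and put $a(z)=(1,\bar z,\dots,\bar z^{N-1})^\top$. After a diagonal unitary change of coordinates, the look vector is $a=a(1)$. We observe independent snapshots $y_1,\dots,y_n\sim\mathcal{CN}(0,R)$. The loss in output signal-to-interference-plus-noise ratio (SINR) of a weight $w$ is
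$$
L(w;R)=1-\frac{P_\star(R)\,|a^*w|^2}{w^*Rw},\qquad P_\star(R)=\frac1{a^*R^{-1}a},
$$
with $L(0;R)=1$. For $1\le K\le N-1$, the $K$-source model and its minimax risk are
$$
\mathcal S_K=\Big\{\sigma^2I+\sum_{j=1}^Kp_j\,a(\xi_j)a(\xi_j)^*:\ \sigma^2>0,\ p_j\ge0,\ \xi_j\in\mathbb T\Big\},
$$
$$
\mathcal R(N,K,n)=\inf_{\hat w}\ \sup_{R\in\mathcal S_K}\mathbb E_R\,L(\hat w;R).
$$
The infimum is over all measurable rules.

We use **Carathéodory's theorem** [2]: a positive semidefinite Toeplitz matrix of rank $k<N$ is, in a unique way, a sum $\sum_{j=1}^kp_ja(\xi_j)a(\xi_j)^*$ with $p_j>0$ and distinct $\xi_j\in\mathbb T$. In particular, $\mathcal S_{N-1}$ consists of all positive definite Toeplitz matrices.

### Previously known results

Call a scene $\theta=(\xi_j,p_j,\sigma^2)$ *regular* if the $\xi_j$ are distinct, all $p_j>0$, and $2K+1\le N$.

Cheng, Chen and Song [1] proved that the local asymptotic minimax loss at a regular scene is $C_\theta/n$. Here $C_\theta=\operatorname{tr}(\mathbf M\mathbf J^{-1})\le K$, where $\mathbf J\succ0$ is the Fisher information and $\mathbf M$ is the quadratic part of the loss. Their rule is given $K$ and a compact set of separated scenes with powers bounded above and below. Their theorem takes $n\to\infty$ with everything else fixed. It gives no bound at a specified $n$, and it is not uniform as sources collide or fade, or as $N$ grows.

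The classical exact finite-sample losses grow with $N$. Sample matrix inversion has mean loss $(N-1)/(n+1)$ [3], and its persymmetric version has mean loss $(N-1)/(2n+1)$ [4]. Eigenvector beamformers have loss approximately $K/n$ under a strong-interference approximation [5, 6].

Nonasymptotic Toeplitz covariance bounds [7] control the error relative to $\|R\|$, which does not control $L$ uniformly in the powers. For the related problem of denoising $K$ sinusoids, separation-free bounds are known up to logarithms, and a factor $\log(eN/K)$ is unavoidable [8].

### New results

Define the effective number of interferers by
$$
d(R)=\operatorname{tr}\big(I-\lambda_{\min}(R)R^{-1}\big).
$$
On $\mathcal S_K$ we have $d(R)\le K$.

**Theorem 1.** There is an absolute constant $C$ such that the rule $\hat w$ of Section 2 satisfies
$$
\mathbb E_R\,L(\hat w;R)\le C\,\frac{1+d(R)}{n}
$$
for every $N\ge2$, every $n\ge1$, and every positive definite Toeplitz matrix $R$. The rule uses only the snapshots.

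**Theorem 2.** For all $n\ge1$ and $1\le K\le N-1$,
$$
\min\Big\{1,\frac K{2n+1}\Big\}\ \le\ \mathcal R(N,K,n)\ \le\ \min\Big\{1,\ \frac{2CK}{n},\ \frac{N-1}{2n+1}\Big\}.
$$
Thus $\mathcal R(N,K,n)\asymp\min\{1,K/n\}$. The minimax risk over all Toeplitz covariances is exactly $\min\{1,(N-1)/(2n+1)\}$.

**Theorem 3.** Let $2K+1\le N$. There are rules $\tilde w_n$, depending only on $N,K,n$, such that
$$
\sup_{R\in\mathcal S_K}\mathbb E_RL(\tilde w_n;R)\le\frac{(2C+2)K}{n}\qquad\text{for every }n,
$$
and $n\,\mathbb E_\theta L(\tilde w_n;R(\theta))\to C_\theta$ uniformly on every compact set of regular scenes.

Theorem 1 allows $n\ll N$ and covers spatially spread interference. Theorem 3 attains the sharp constant of [1] without a prescribed compact set, while keeping a global finite-sample guarantee. Our constant $C$ is large, and we do not determine the exact minimax constant for $K<N-1$.

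The proof bounds the variance of a Toeplitz estimate by effective resistances in a network on $N$ quadrature nodes. The main step, Proposition 6, shows that this network is well distributed at all scales above a constant times $(1+d(R))/N$, whatever the source positions and powers.

In the proofs, $C$ denotes an absolute constant that may change from line to line.

## 2. The rule

Let $D$ be the $N\times N$ Toeplitz matrix with $2$ on the diagonal, $-1$ on the two adjacent diagonals, and $0$ elsewhere. For $H\succ0$ and a matrix $X$, put
$$
\|X\|_H=\|H^{-1/2}XH^{-1/2}\|_F .
$$
Let $n'=\lfloor n/2\rfloor$ and $m=\lfloor c_0n'\rfloor$, where $c_0>0$ is a small absolute constant fixed in Section 7. Let $S_1,S_2$ be the sample covariances of two disjoint blocks of $n'$ snapshots.

1. If $m\le N$, let $\hat\lambda$ be the $m$-th largest eigenvalue of $D^{-1/2}S_1D^{-1/2}$. If $m>N$, let $\hat\lambda=0$.
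2. Let $H$ be the Hermitian Toeplitz matrix of least Frobenius norm satisfying
$$\tfrac23(S_1+\hat\lambda D)\preceq H\preceq2(S_1+\hat\lambda D).$$
3. Let $\hat R$ minimize $\|S_2-X\|_H$ over Hermitian Toeplitz matrices $X$.
4. Output $\hat w=(\hat R+\hat\lambda D)^{-1}a$.

If $m=0$, or Step 2 is infeasible, or a required inverse does not exist, output $a$.

Step 2 is a convex program. Step 3 is linear least squares, as in covariance matching [9]. Loading by $D$ penalizes response far from the look direction.

## 3. Toeplitz matrices as electrical networks

Identify $f\in\mathbb C^N$ with the polynomial $f(x)=\sum_{j<N}f_jx^j$, so that $a(z)^*f=f(z)$. Write $dx$ for normalized arc length on $\mathbb T$. For $|z|<1$, the Poisson kernel satisfies
$$
\mathsf p_z(x)=\frac{1-|z|^2}{|x-z|^2}\le\frac2{1-|z|},\qquad\int\mathsf p_z\,dx=1 .
$$
Every complex Toeplitz matrix $X$ has a linear functional $\Lambda_X$ on Laurent polynomials such that $g^*Xf=\Lambda_X(f\bar g)$. The bar denotes conjugation on $\mathbb T$.

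Fix a positive definite Toeplitz matrix $T$, and give $\mathbb C^N$ the inner product $\langle f,g\rangle=g^*Tf$. The reproducing kernel is $k_z=T^{-1}a(z)$. Put $\kappa(z)=k_z(z)=\langle k_z,k_z\rangle$. The reflection $f^\sharp(x)=x^{N-1}\overline{f(1/\bar x)}$ is an antiunitary involution.

For a polynomial $g$, define on $\mathbb T$
$$
W_j[g]=j|g|^2-2\operatorname{Re}(xg'\bar g).
$$
For $\deg g<N$ and $|z|<1$, direct differentiation gives
$$
W_{N-1}[g^\sharp]=-W_{N-1}[g],\qquad
W_N[(1-\bar zx)g]=|1-\bar zx|^2\big(W_{N-1}[g]+\mathsf p_z|g|^2\big).\tag{1}
$$

The next lemma is the classical Christoffel–Darboux formula with an arbitrary base point. The argument is that of de Branges [10]; see also [11].

**Lemma 4.** Let $|z|<1$, $f=k_z/\sqrt{\kappa(z)}$, $F=(1-\bar zx)f$ and $G=(x-z)f^\sharp$. For all $x,\xi\in\mathbb C$,
$$
(1-|z|^2)(1-x\bar\xi)\,k_\xi(x)=F(x)\overline{F(\xi)}-G(x)\overline{G(\xi)}.\tag{2}
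$$
On $\mathbb T$,
$$
\mathsf p_z\,\kappa=W_{N-1}[f]+\mathsf p_z|f|^2.\tag{3}
$$

*Proof.* The space $f^\perp$ consists of the polynomials $(x-z)g$ with $\deg g\le N-2$. By reflection, $(f^\sharp)^\perp$ consists of the polynomials $(1-\bar zx)g$. Since $|x-z|=|1-\bar zx|$ on $\mathbb T$, an orthonormal basis $(x-z)g_j$ of the first space gives an orthonormal basis $(1-\bar zx)g_j$ of the second. With $Q=\sum_jg_j(x)\overline{g_j(\xi)}$,
$$
k_\xi(x)=f(x)\overline{f(\xi)}+(x-z)\overline{(\xi-z)}\,Q
=f^\sharp(x)\overline{f^\sharp(\xi)}+(1-\bar zx)\overline{(1-\bar z\xi)}\,Q .
$$
Eliminating $Q$ gives (2).

For $x\in\mathbb T$, set both variables in (2) equal to $\varrho x$. The right side becomes $|F(\varrho x)|^2-\varrho^{2N}|F(x/\varrho)|^2$. Differentiating at $\varrho=1$ gives $(1-|z|^2)\kappa=W_N[F]$. Now (1) gives (3). ∎

The matrix $T-P_\star(T)aa^*$ is positive semidefinite Toeplitz of rank $N-1$. Carathéodory's theorem gives the Szegő quadrature
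$$
T=\sum_{i=0}^{N-1}\alpha_i\,a(\zeta_i)a(\zeta_i)^*,\qquad\zeta_0=1,\quad\alpha_i>0.\tag{4}
$$
The nodes $\zeta_i\in\mathbb T$ are distinct because $T$ has full rank.

By (4), the Lagrange polynomials at these nodes are orthogonal. Write the resulting orthonormal basis as
$$
e_i(x)=\sqrt{h_i}\,\frac{\Phi(x)}{x-\zeta_i},\qquad\Phi(x)=c\prod_j(x-\zeta_j),
$$
where $h_i>0$ and $c>0$ is chosen so that $\sum_ih_i=1$. Then $\alpha_i\kappa(\zeta_i)=1$, and $e_0$ is proportional to the optimal weight $k_1$.

Give the complete graph on the nodes the conductances and energy
$$
c_{ij}=\frac{h_ih_j}{|\zeta_i-\zeta_j|^2},\qquad\mathcal E(v)=\sum_{i<j}c_{ij}|v_i-v_j|^2.
$$
The effective resistance between $0$ and $i$ is $r_i=\sup_v|v_0-v_i|^2/\mathcal E(v)$, over nonconstant $v$. Clearly $c_{0i}r_i\le1$. Put
$$
\Gamma(T)=\sum_{i\ge1}c_{0i}r_i .
$$
By Kirchhoff's formula, $\Gamma(T)$ is the expected degree of the look node in the weighted random spanning tree. We will not need this interpretation.

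**Lemma 5.** For every Toeplitz $X$ and every $i\ge1$,
$$
|e_i^*Xe_0|^2\le\tfrac12c_{0i}r_i\,\|X\|_T^2 .
$$

*Proof.* Let $\psi_i=x|\Phi|^2/(x-\zeta_i)$, a Laurent polynomial. For $i\ne j$, partial fractions give, on $\mathbb T$,
$$
e_i\bar e_j=\sqrt{h_ih_j}\,\frac{\zeta_j}{\zeta_j-\zeta_i}(\psi_i-\psi_j).
$$
With $v_i=\Lambda_X(\psi_i)$, this yields $|e_j^*Xe_i|^2=c_{ij}|v_i-v_j|^2$. Therefore
$$
\|X\|_T^2=\sum_{i,j}|e_j^*Xe_i|^2\ge2\mathcal E(v).
$$
The claim follows from the definition of $r_i$. ∎

## 4. Distribution of the network

In Sections 4 and 5, $R$ is Toeplitz with $\lambda_{\min}(R)=1$, and
$$
d=d(R),\qquad\delta=\frac{256(d+2)}N,\qquad T=R+\lambda D,\quad\lambda\ge0.
$$
Write $\lambda=\rho/(1-\rho)^2$ with $0\le\rho<1$, and put $s(x)=(1-\rho x)/(1-\rho)$. Then $|s|^2=1+\lambda|1-x|^2$ on $\mathbb T$.

We have $f^*Df=\int|1-x|^2|f|^2dx$. By Carathéodory's theorem, $R-I=\int a(x)a(x)^*d\nu$ for a positive measure $\nu$. Hence
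$$
\langle f,g\rangle=\int f\bar g\,d\mu,\qquad d\mu=|s|^2dx+d\nu .
$$
Let $u(z)=\sum_ih_i\mathsf p_z(\zeta_i)$. This is a positive harmonic function with $u(0)=1$.

**Proposition 6.** For every $\lambda\ge0$ and every $z$ with $1-|z|\ge\delta$,
$$
\tfrac12\le u(z)\le2,\qquad\sum_i\mathsf p_z(\zeta_i)\le2N .
$$

*Proof.* For now let $z$ be any point of the open disc. Put $t=1-|z|$ and $f=k_z/\sqrt{\kappa(z)}$.

*Step 1: the kernel is nearly maximal on average.* For $\deg g<N$ and $x\in\mathbb T$, Cauchy–Schwarz gives
$$
|s(x)g(x)|^2\le(N+1)\int|sg|^2dx\le(N+1)\langle g,g\rangle .
$$
So $|s|^2\kappa\le N+1$ on $\mathbb T$. Also $\int\kappa\,d\mu=N$. Since $T\succeq R$, we obtain
$$
\int\kappa\,d\nu=\operatorname{tr}\big(T^{-1}(R-I)\big)\le d,\qquad
\int\big(N+1-|s|^2\kappa\big)dx\le d+1.\tag{5}
$$
The last integrand is nonnegative.

*Step 2: $f$ and $f^\sharp$ are nearly orthogonal.* Consider the Hermitian form
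$$
M(g)=\int|s|^2\,W_{N-1}[g]\,dx\qquad(g\in\mathbb C^N).
$$
The second identity in (1), applied at $\rho$, gives
$$
M(g)\le\int W_N[sg]\,dx=\sum_{j=0}^N(N-2j)\,|(sg)_j|^2\le N\langle g,g\rangle .
$$
The first identity gives $M(g^\sharp)=-M(g)$. So the self-adjoint operator representing $M$ has norm at most $N$.

By (3) and (5),
$$
M(f)=\int\mathsf p_z|s|^2\kappa\,dx-\int\mathsf p_z|sf|^2dx
\ge N+1-\frac{2(d+1)}t-\frac2t\ge N(1-\eta),
$$
where $\eta=2(d+2)/(Nt)$.

The difference of the orthogonal projections onto the unit vectors $f$ and $f^\sharp$ has trace norm $2\sqrt{1-|\langle f^\sharp,f\rangle|^2}$. Hence
$$
2N(1-\eta)\le M(f)-M(f^\sharp)\le2N\sqrt{1-|\langle f^\sharp,f\rangle|^2}.
$$
It follows that
$$
|\langle f^\sharp,f\rangle|\le\sqrt{2\eta}.\tag{6}
$$
If $\eta>1$, (6) holds trivially.

*Step 3: this inner product controls the gradient of $\log u$.* The product formula for $e_i$ gives $e_i^\sharp=\gamma\zeta_ie_i$, where $|\gamma|=1$ and $\gamma$ does not depend on $i$. Since $k_z=\sum_i\overline{e_i(z)}e_i$,
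$$
|\langle f^\sharp,f\rangle|=\frac{|k_z^\sharp(z)|}{\kappa(z)}
=\frac{\big|\sum_ih_i\zeta_i(\zeta_i-z)^{-2}\big|}{\sum_ih_i|\zeta_i-z|^{-2}}
=\frac{(1-|z|^2)\,|\nabla u(z)|}{2u(z)} .
$$
The last equality uses $u=\operatorname{Re}\sum_ih_i(\zeta_i+z)/(\zeta_i-z)$.

By (6), $|\nabla\log u(z)|\le4\sqrt{(d+2)/N}\;t^{-3/2}$. Integrating along the radius from $0$ gives
$$
|\log u(z)|\le8\sqrt{\frac{d+2}{Nt}} .
$$
For $t\ge\delta$ this is at most $1/2$, which proves the first claim.

*Step 4: counting nodes.* The function $W_{N-1}[f]$ is a trigonometric polynomial of degree at most $N-1$. It therefore has the same integral against $\mu$ as against the quadrature (4). Using $\alpha_i\kappa(\zeta_i)=1$, (3) twice, and (5),
$$
\sum_i\mathsf p_z(\zeta_i)\le\frac2t+\int W_{N-1}[f]\,d\mu
\le\frac2t+\int\mathsf p_z\kappa\,d\mu
\le N+1+\frac{2(d+1)}t .
$$
For $t\ge\delta$ this is at most $2N$. ∎

For $\xi\in\mathbb T$, let $I(\xi,t)=\{i:|\zeta_i-\xi|\le t\}$, and write $h(I)=\sum_{i\in I}h_i$.

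**Corollary 7.** For $t\ge\delta$,
$$
h(I(\xi,t))\le4t,\qquad|I(\xi,t)|\le4Nt .
$$
In particular, every $h_i\le4\delta$. For $512\delta\le t\le4$, we also have $h(I(\xi,t))\ge t/4096$.

*Proof.* The upper bounds are trivial for $t>1$. For $\delta\le t\le1$, take $z=(1-t)\xi$. Then $\mathsf p_z(x)\ge1/(2t)$ when $|x-\xi|\le t$, so Proposition 6 gives both upper bounds.

For the same $z$ we have $\mathsf p_z(x)\le8t/|x-\xi|^2$. The nodes outside $I(\xi,512t)$ therefore contribute to $u(z)$ at most
$$
\sum_{k\ge0}4\cdot2^{k+1}\cdot512t\cdot\frac{8t}{(2^k\cdot512t)^2}=\frac14 .
$$
Since $u(z)\ge1/2$ and $\mathsf p_z\le2/t$, we get $h(I(\xi,512t))\ge t/8$. Rescaling $t$ proves the lower bound. ∎

## 5. Variance and bias

**Proposition 8.** For every $\lambda\ge0$, we have $\Gamma(R+\lambda D)\le C(1+d)$.

*Proof.* Let $v_I$ be the $h$-weighted mean of $v$ on $I$. Suppose every node of $I$ is within distance $\ell$ of every node of $J$. By Jensen's inequality,
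$$
|v_I-v_J|^2\le\sum_{i\in I,\,j\in J}\frac{h_ih_j|v_i-v_j|^2}{h(I)h(J)}\le\frac{2\ell^2\,\mathcal E(v)}{h(I)h(J)}.\tag{7}
$$

Put $\delta_1=512\delta$. Suppose $2^{k-1}\delta_1<|\zeta_i-1|\le2^k\delta_1$ with $k\ge1$, so that $2^k\delta_1<4$. Apply (7) along the chain
$$
\{0\},\ I(1,\delta_1),\ I(1,2\delta_1),\dots,I(1,2^k\delta_1),\ I(\zeta_i,2^k\delta_1),\dots,I(\zeta_i,\delta_1),\ \{i\}.
$$
By Corollary 7, the first step changes the mean by at most $C\sqrt{\delta\mathcal E(v)/h_0}$, and the last by at most $C\sqrt{\delta\mathcal E(v)/h_i}$. Each of the other $2k+1$ steps changes it by at most $C\sqrt{\mathcal E(v)}$. Thus
$$
r_i\le C\big(\delta/h_0+\delta/h_i+k^2\big).
$$
Since $h_0,h_i\le4\delta$,
$$
c_{0i}r_i\le C\,\frac{\delta h_i+\delta h_0+k^2h_0h_i}{4^k\delta^2}\le Ck^24^{-k}.
$$

There are at most $4N2^k\delta_1$ such nodes. At most $4N\delta_1$ nodes lie within $\delta_1$ of $1$, and each contributes at most $1$. Summing,
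$$
\Gamma(T)\le CN\delta\Big(1+\sum_{k\ge1}k^22^{-k}\Big)\le C(1+d).\qquad∎
$$

**Proposition 9.** If $\delta(1+\sqrt\lambda)\le1$, then
$$
\log\frac{P_\star(R+\lambda D)}{P_\star(R)}\le32\,\delta\sqrt\lambda .
$$

*Proof.* Since $1/(1-\rho)\le1+\sqrt\lambda$, Proposition 6 applies at $z=\rho$. Use (2) with $z=\rho$ and $\xi=1$. On $\mathbb T$ we have $|G|=|F|=(1-\rho)|sf|$, so
$$
|1-x|\,|k_1(x)|\le2\,\frac{1-\rho}{1+\rho}\,|s(x)f(x)|\,|f(1)| .
$$
Moreover, $\int|sf|^2dx\le1$ and
$$
\frac{|f(1)|^2}{\kappa(1)}=|\langle f,e_0\rangle|^2=\frac{|e_0(\rho)|^2}{\sum_i|e_i(\rho)|^2}=\frac{h_0}{u(\rho)}\cdot\frac{1+\rho}{1-\rho}.
$$
As $(1+\rho)/(1-\rho)=\sqrt{1+4\lambda}$, we obtain
$$
\frac{d}{d\lambda}\log P_\star(R+\lambda D)=\frac{k_1^*Dk_1}{\kappa(1)}
\le\frac{4h_0}{u(\rho)\sqrt{1+4\lambda}}\le\frac{16\delta}{\sqrt\lambda}.
$$
The hypothesis also holds for every smaller $\lambda$. Integrating from $0$ completes the proof. ∎

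## 6. A second-moment bound for Toeplitz projection

The Hermitian Toeplitz matrices have real dimension $2N-1$, which may far exceed $n$. The next lemma replaces this dimension by a trace.

**Lemma 10.** Let $H,R$ be positive definite Toeplitz matrices with $R\preceq3H$, and put $B=H^{-1/2}RH^{-1/2}$. Let $(X_l)$ be a $\|\cdot\|_H$-orthonormal basis of the Hermitian Toeplitz matrices, and put $E_l=H^{-1/2}X_lH^{-1/2}$. Then
$$
\sum_l\operatorname{tr}(BE_lBE_l)\le128\operatorname{tr}B .
$$

*Proof.* Applying (4) to $R$, write $B=\sum_jb_jb_j^*$, where $b_j$ is a multiple of $H^{-1/2}a(\xi_j)$ and $\xi_j\in\mathbb T$. For an index set $J$, let $Q_J$ be the Euclidean orthogonal projection onto $\operatorname{span}\{b_j:j\in J\}$.

*A rank bound.* For index sets $J,J'$, consider the map
$$
X\mapsto Q_JH^{-1/2}XH^{-1/2}Q_{J'}
$$
on complex Toeplitz matrices. Its value is determined by the numbers $\Lambda_X(k_{\xi_j}\overline{k_{\xi_i}})$ for $i\in J$ and $j\in J'$. Here the kernels are those of $H$.

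By (2), all the polynomials $(x-\xi)k_\xi$ with $\xi\in\mathbb T$ lie in one two-dimensional space $\mathcal U$. So each product $k_{\xi_j}\overline{k_{\xi_i}}$ has the form
$$
\frac{x\,U\,\overline{U'}\,q(x)}{\prod_{i\in J}(x-\xi_i)\prod_{j\in J'}(x-\xi_j)},\qquad U,U'\in\mathcal U,\quad\deg q<|J|+|J'| .
$$
Hence the map has rank at most $4(|J|+|J'|)$. It is a contraction from $\|\cdot\|_H$ to $\|\cdot\|_F$, and $(X_l)$ is also a complex orthonormal basis of its domain. Therefore
$$
\sum_l\operatorname{tr}(Q_JE_lQ_{J'}E_l)\le4(|J|+|J'|).\tag{8}
$$

*Averaging.* We use the expected-projection identity for determinantal sampling (see [12]), and include its proof. Choose $J$ with probability
$$
\det\big((b_i^*b_j)_{i,j\in J}\big)\big/\det(I+B).
$$
These probabilities sum to one by Cauchy–Binet. Adjoining a vector $b$ multiplies the Gram determinant by $b^*(I-Q_J)b$. So
$$
\mathbb E\,b^*(I-Q_J)b=\frac{\det(I+B+bb^*)-\det(I+B)}{\det(I+B)}=b^*(I+B)^{-1}b .
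$$
Thus $\mathbb EQ_J=B(I+B)^{-1}\succeq B/4$, and $\mathbb E|J|=\operatorname{tr}\mathbb EQ_J\le\operatorname{tr}B$.

Averaging (8) over independent $J,J'$ gives $\frac1{16}\sum_l\operatorname{tr}(BE_lBE_l)\le8\operatorname{tr}B$. ∎

## 7. Proof of Theorem 1

The loss of the rule is invariant under scaling of $R$, so assume $\lambda_{\min}(R)=1$. We may also assume
$$
m\ge1280(d+2),\tag{9}
$$
since otherwise $n\le C(1+d)$ and the theorem follows from $L\le1$.

We use the following consequence of Gaussian covariance concentration [13], applied to real and imaginary parts.

> There is an absolute $c_1>0$ such that, if $\|\Sigma\|\le1$ and $\operatorname{tr}\Sigma\le c_1n'$, then the sample covariance of $n'$ independent $\mathcal{CN}(0,\Sigma)$ vectors is within $1/2$ of $\Sigma$ in operator norm, except with probability at most $3e^{-c_1n'}$.

Fix $c_0=\min\{c_1/8,\ 1/(72\cdot3072)\}$.

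### Step 1: the first block

Put $T=R+\hat\lambda D$. We claim that, except with probability $C/n$,
$$
\tfrac12T\preceq S_1+\hat\lambda D\preceq\tfrac32T,\qquad
\operatorname{tr}(T^{-1}R)\le8m,\qquad
\log\frac{P_\star(T)}{P_\star(R)}\le\frac{C(1+d)}n.\tag{10}
$$
If $m>N$, then $T=R$, and (10) follows by applying concentration to $R^{-1/2}y_\ell$.

Suppose $m\le N$. The eigenvalues of $D$ are $\beta_j=4\sin^2\frac{\pi j}{2(N+1)}$, and they satisfy $j^2/N^2\le\beta_j\le\pi^2j^2/N^2$. Let $\lambda_-=N^2/(2\pi^2m^2)$. Splitting $R=(R-I)+I$ gives
$$
\operatorname{tr}\big(R(R+\lambda_-D)^{-1}\big)\le d+\sum_{j\ge1}\frac1{1+j^2/(2\pi^2m^2)}\le d+7m\le8m.\tag{11}
$$

Apply concentration twice. Except with probability $C/n$,
$$
\pm(S_1-R)\preceq\tfrac12(R+\lambda_-D),\tag{12}
$$
and $S_1\succeq R/2$ as a form on the span of the first $m$ eigenvectors of $D$. On that span $R/2\succeq I/2\succeq\lambda_-D$. By Courant–Fischer, $\hat\lambda\ge\lambda_-$. Together with (11) and (12), this proves the first two parts of (10).

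At most $2d$ eigenvalues of $R$ exceed $2$. Let $j=m-\lfloor2d\rfloor\ge m/2$. Consider the vectors orthogonal to the corresponding eigenvectors of $R$ and to the first $j-1$ eigenvectors of $D$. They form a space of codimension at most $m-1$, on which
$$
g^*Rg\le2g^*g\le8(N/m)^2\,g^*Dg .
$$
By (12) and Courant–Fischer, $\hat\lambda\le12(N/m)^2+\lambda_-/2$. Hence $\sqrt{\hat\lambda}\le4N/m$.

Now (9) gives $\delta(1+\sqrt{\hat\lambda})\le1$. Proposition 9 gives the last part of (10).

### Step 2: the second block

Condition on a first block satisfying (10). The matrix $T$ is feasible in Step 2 of the rule. So $H$ exists and
$$
T/3\preceq H\preceq3T .
$$
Consequently $\|X\|_T\le3\|X\|_H$ for all $X$. Also, $B=H^{-1/2}RH^{-1/2}$ satisfies $B\preceq3I$ and $\operatorname{tr}B\le24m$.

Let $\Pi$ be the $\|\cdot\|_H$-orthogonal projection onto the Hermitian Toeplitz matrices. Then
$$
\Delta:=\hat R-R=\frac1{n'}\sum_\ell Y_\ell,\qquad Y_\ell=\Pi(y_\ell y_\ell^*-R),
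$$
where the $Y_\ell$ are independent and centered. Let $\Omega$ be their covariance operator on this real Hilbert space.

For Hermitian Toeplitz $X$ and $E=H^{-1/2}XH^{-1/2}$, the inner product of $Y_\ell$ with $X$ has variance $\operatorname{tr}(BEBE)$. Thus, by Lemma 10,
$$
\|\Omega\|\le9,\qquad\operatorname{tr}\Omega\le3072m\le n'/72.\tag{13}
$$
In particular, $\mathbb E\|\Delta\|_H^2\le1/72$.

Each coordinate of $Y_\ell$ is a linear combination of independent centered exponential variables. Its fourth moment is therefore at most nine times its squared variance. By Cauchy–Schwarz, $\mathbb E\|Y_\ell\|_H^4\le9(\operatorname{tr}\Omega)^2$. Expanding the squared norm into uncorrelated diagonal and off-diagonal terms gives
$$
\operatorname{Var}\|\Delta\|_H^2\le\frac{9(\operatorname{tr}\Omega)^2}{n'^3}+\frac{2\operatorname{tr}(\Omega^2)}{n'^2}\le\frac1{n'} .
$$
By Chebyshev's inequality,
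$$
\mathbb P\big(\|\Delta\|_T>\tfrac12\big)\le\mathbb P\big(\|\Delta\|_H^2>\tfrac1{36}\big)\le\frac Cn.\tag{14}
$$

Let $(e_i)$ be the basis of Section 3 for $T$, and put $Z=\sum_{i\ge1}|e_i^*\Delta e_0|^2$. By Lemma 5, the real and imaginary parts of $X\mapsto e_i^*Xe_0$ each have squared norm at most $\frac92c_{0i}r_i$ with respect to $\|\cdot\|_H$. By (13) and Proposition 8,
$$
\mathbb EZ\le\frac{81\,\Gamma(T)}{n'}\le\frac{C(1+d)}n.\tag{15}
$$

### Step 3: the loss

Suppose $\|\Delta\|_T\le1/2$, so that $T+\Delta\succeq T/2$. Rescale $\hat w=(T+\Delta)^{-1}a$ so that $a^*\hat w=1$. Put $w=P_\star(T)T^{-1}a$ and $g=\hat w-w$.

Since $a^*g=0$, the vector $g$ lies in the span of $e_1,\dots,e_{N-1}$, and
$$
g^*(T+\Delta)\hat w=0=g^*Tw .
$$
Also $w=\sqrt{P_\star(T)}\,e_0$ up to a phase. Therefore
$$
\tfrac12g^*Tg\le g^*(T+\Delta)g=-g^*\Delta w\le\sqrt{g^*Tg}\,\sqrt{P_\star(T)Z}.
$$
It follows that
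$$
\hat w^*R\hat w\le\hat w^*T\hat w=P_\star(T)+g^*Tg\le P_\star(T)(1+4Z).
$$
Using $1-1/x\le\log x$, we conclude that
$$
L(\hat w;R)\le\log\frac{P_\star(T)}{P_\star(R)}+4Z .
$$
Take expectations using (10) and (15). The events excluded in Step 1 and in (14) contribute at most $C/n$, since $L\le1$. ∎

## 8. Proof of Theorem 2

We show that a cluster of strong interferers near the look direction contains real linear regression with $K$ covariates as a limit. The final Bayes calculation is the standard one for regression; see [14].

**Real coordinates.** The centered steering vectors
$$
b(\phi)=(e^{ij\phi})_{j=-(N-1)/2}^{(N-1)/2}
$$
are conjugate-symmetric. A fixed unitary change of coordinates therefore makes all of them real. The look vector is $b(0)$. By Vandermonde's theorem, $b(0),b'(0),\dots,b^{(K)}(0)$ are linearly independent.

**A cluster of sources.** Let $\phi_j=j\varepsilon$ for $0\le j\le K$, with $\varepsilon>0$ small. Let $V=[b(\phi_1),\dots,b(\phi_K)]$, and let $Q$ project onto the orthogonal complement of its range.

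As $\varepsilon\to0$, the range of $V$ tends to $\operatorname{span}\{b(0),\dots,b^{(K-1)}(0)\}$. For each $0\le j\le K$, the divided difference $b[\phi_1,\dots,\phi_K,\phi_j]$ tends to $b^{(K)}(0)/K!$. Modulo the range of $V$, this divided difference is a real multiple of $b(0)$ if $j=0$, and of $b'(\phi_j)$ if $j\ge1$.

Hence there are real numbers $\gamma_j\neq0$ such that
$$
u_0=\gamma_0Qb(0),\qquad u_j=\gamma_jQb'(\phi_j)\quad(1\le j\le K)
$$
are unit vectors, and $u_j-u_0\to0$ as $\varepsilon\to0$.

For $t\in\mathbb R^K$ and $p>0$, consider the scene in $\mathcal S_K$ given by
$$
y=z+\sqrt p\sum_{j=1}^Ks_j\,b\big(\phi_j+\gamma_jt_j/\sqrt p\big),
$$
where $s$ and $z$ are independent standard complex Gaussian vectors. Apply the invertible map $y\mapsto(p^{-1/2}V^+y,\,Qy)$, where $V^+$ is the pseudoinverse. This map does not depend on $t$. Transforming the look vector in the same way gives an equivalent decision problem.

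As $p\to\infty$, the snapshot tends in $L^2$ to $(s,\ Qz+\sum_jt_js_ju_j)$. The look vector tends to a nonzero multiple of $(0,u_0)$. Choose orthonormal coordinates on the range of $Q$ beginning with $u_0$, and then let $\varepsilon\to0$. The limiting problem is
$$
\text{snapshot }(s,\ t^\top s+z_0,\ z'),\qquad\text{look vector }(0,1,0),\tag{16}
$$
where $s,z_0,z'$ are independent standard complex Gaussians.

In each limit, for fixed $t$, the covariance converges to a positive definite matrix and the look vector to a nonzero vector. So the laws of the $n$ snapshots converge in total variation, and the losses converge uniformly in the weight. By dominated convergence, the Bayes risks converge for every fixed prior on $t$. Thus $\mathcal R(N,K,n)$ is at least every Bayes risk in (16).

**The regression problem.** In (16) we have $P_\star=1$. A weight with zero look gain has loss $1$. Any other weight can be scaled to $(-\beta,1,\beta')$, and its output power is then $1+\|t-\beta\|^2+\|\beta'\|^2$. Its loss is at least $\ell(\|t-\operatorname{Re}\beta\|^2)$, where $\ell(x)=x/(1+x)$.

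The real and imaginary parts of the data, multiplied by $\sqrt2$, form a real regression with $2n$ observations, standard Gaussian design and unit noise. Let $\mathbf W$ be its Gram matrix, a real $K\times K$ Wishart matrix with $2n$ degrees of freedom. Under the prior $t\sim\mathcal N(0,\tau I)$, the posterior is Gaussian with covariance $(\mathbf W+\tau^{-1}I)^{-1}$.

Anderson's inequality [15] says that translating a centered Gaussian vector cannot increase its probability of lying in a centered ball. So the Bayes risk is at least
$$
\mathbb E\,\ell\big(g^\top(\mathbf W+\tau^{-1}I)^{-1}g\big),
$$
where $g\sim\mathcal N(0,I_K)$ is independent of $\mathbf W$.

Let $\tau\to\infty$. If $2n<K$, then $\mathbf W$ is singular and the limit is $1$. Otherwise $g^\top\mathbf W^{-1}g$ is distributed as a ratio $\chi^2_K/\chi^2_{2n-K+1}$ of independent variables. Then
$$
\ell(g^\top\mathbf W^{-1}g)\sim\operatorname{Beta}\Big(\frac K2,\frac{2n-K+1}2\Big),
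$$
which has mean $K/(2n+1)$. This proves the lower bound.

**Upper bounds.** Theorem 1 gives $2CK/n$, and the bound $1$ is trivial. The remaining bound is the known persymmetric law [4], whose short proof we recall.

Let $2n\ge N-1$, and let $S$ be the sample covariance. In the real coordinates, minimize $w^\top(\operatorname{Re}S)w$ over real weights with unit look gain. A real linear change of variables reduces to $R=I$ with look vector proportional to $(1,0,\dots,0)$. The minimizer is then proportional to $(1,-\hat\beta)$, where $\hat\beta\mid\mathbf W\sim\mathcal N(0,\mathbf W^{-1})$ in dimension $N-1$. The calculation above gives mean loss $(N-1)/(2n+1)$. ∎

## 9. Proof of Theorem 3

Fix $N$ and $K$. Give the positive definite cone the complete Riemannian metric $\|X\|_R$, with distance $\operatorname{dist}$. Let $S$ be the sample covariance of all $n$ snapshots, and treat a singular $S$ as infinitely distant.

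By congruence invariance, the law of $\operatorname{dist}(S,R)$ does not depend on $R$. Hence, for each $\varepsilon>0$,
$$
\sup_R\mathbb P_R\big(\operatorname{dist}(S,R)>\varepsilon\big)=o(1/n).\tag{17}
$$

**A locally efficient rule.** By Carathéodory's theorem, $\mathcal S_K$ consists of the positive definite Toeplitz matrices whose least eigenvalue has multiplicity at least $N-K$. It is closed in the cone. The set $\mathcal M$ of regular covariances, where the multiplicity is exactly $N-K$, is relatively open in $\mathcal S_K$.

The set $\mathcal M$ is an embedded submanifold. Indeed, its parametrization is an immersion because $\mathbf J\succ0$ [1]. The parameters are unique up to order, and the powers are bounded in terms of $\operatorname{tr}R$, so the parameters depend continuously on $R$.

The tubular neighborhood theorem gives an open set $\mathcal O\supset\mathcal M$ and a smooth retraction $\pi:\mathcal O\to\mathcal M$. Its differential at $R\in\mathcal M$ is the orthogonal projection onto the tangent space. Put $w^{\rm e}=\pi(S)^{-1}a$ if $S\in\mathcal O$, and $w^{\rm e}=a$ otherwise.

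In the metric $\|\cdot\|_R$, the matrix $\sqrt n(S-R)$ has identity covariance and bounded third moments. On $\mathcal M$ this metric is the Fisher information. So the tangential projection of $\sqrt n(S-R)$ has covariance $\mathbf J^{-1}$ in scene coordinates.

The map $S\mapsto L(\pi(S)^{-1}a;R)$ is bounded and is smooth near $R$. Its Taylor expansion begins with the quadratic form $\mathbf M$, evaluated at the tangential projection of $S-R$. Taylor's formula and (17) give
$$
n\,\mathbb E_\theta L(w^{\rm e};R(\theta))\to\operatorname{tr}(\mathbf M\mathbf J^{-1})=C_\theta\le K,\tag{18}
$$
uniformly on compact subsets of $\mathcal M$. The last inequality is from [1].

**Combining the two rules.** Choose increasing compact sets $\mathcal C_j\subset\mathcal M$ such that every compact subset of $\mathcal M$ lies in one of them. Choose $\varepsilon_j>0$ so that the closed $2\varepsilon_j$-neighborhood of $\mathcal C_j$ lies in $\mathcal O$ and avoids the closed set $\mathcal S_K\setminus\mathcal M$. The intersection $\mathcal C_j'$ of this neighborhood with $\mathcal S_K$ is a compact subset of $\mathcal M$.

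Rule $j$ uses $w^{\rm e}$ when $\operatorname{dist}(S,\mathcal C_j)\le\varepsilon_j$, and uses $\hat w$ otherwise. For fixed $j$, (17) and (18) give the following uniform bounds.

- On $\mathcal S_K\setminus\mathcal C_j'$, its risk is at most the risk of $\hat w$ plus $o(1/n)$.
- On $\mathcal C_j'$, its risk is at most the sum of the two risks, hence at most the risk of $\hat w$ plus $(K+o(1))/n$.
- On $\mathcal C_j$, its risk is $(C_\theta+o(1))/n$.

So there are $n_1<n_2<\cdots$ such that rule $j$ has two properties for all $n\ge n_j$. On $\mathcal S_K$, its risk exceeds that of $\hat w$ by at most $2K/n$. On $\mathcal C_j$, its risk multiplied by $n$ is within $1/j$ of $C_\theta$.

Let $\tilde w_n$ be rule $j$ for $n_j\le n<n_{j+1}$, and let $\tilde w_n=\hat w$ for $n<n_1$. The first property and Theorem 1 give the uniform bound. The second gives the convergence. ∎
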